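\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Multiply partition regular matrices and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Keywords:} kernel partition regular, image partition
regular, columns condition, leading digit, pigeonhole principle\hfill\break
2020 MSC: 05D10}}

\begin{abstract}
Let $A_1,\ldots,A_k$ be finite rational matrices of equal height. The tuple
$(A_1,\ldots,A_k)$ is called {\it multiply kernel partition regular\/} if
every finite colouring of the positive integers admits a solution of
$A_1\vec x_1+\cdots+A_k\vec x_k=\vec 0$ in which each $\vec x_t$ is
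monochromatic. By a theorem of Davenport, Hindman, Leader and Strauss, this
happens exactly when $(A_1\ \ c_2A_2\ \ \cdots\ \ c_kA_k)$ is kernel partition
regular for some positive rationals $c_2,\ldots,c_k$.

We give a short proof of this theorem which needs no limits and no convexity.
Deleting the low digits of a solution leaves a bounded integer error. Two
solutions therefore leave the same errors, and the differences of their leading
digits are the required multipliers, up to a common factor.
\end{abstract}

\section{Introduction}

A {\it finite colouring\/} of $\N=\{1,2,\ldots\}$ is a map from $\N$ to a finite
set, and a vector with entries in $\N$ is {\it monochromatic\/} if its entries
all have one colour. A finite rational matrix $A$ is {\it kernel partition
regular\/} (KPR) if the equation $A\vec x=\vec 0$ has a monochromatic solution
under every finite colouring of $\N$. Rado \cite{R} described these matrices in
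terms of their columns.

\begin{definition}
A rational matrix with columns $\vec a_1,\ldots,\vec a_v$ satisfies the
{\it columns condition\/} if $\{1,\ldots,v\}$ can be partitioned into nonempty
sets $J_1,\ldots,J_m$ so that, for each $i\in\{1,\ldots,m\}$,
\[
 \sum_{j\in J_i}\vec a_j\in
 \operatorname{span}_{\Q}\{\vec a_j:j\in J_1\cup\cdots\cup J_{i-1}\}.
\]
For $i=1$ the span is $\{\vec 0\}$.
\end{definition}

\begin{theorem}[Rado's Theorem]\label{rado}
The finite rational matrices that are KPR are precisely those that satisfy the
columns condition.
\end{theorem}

Thus $(1\ \ 1\ \ {-3})$ is not KPR: some finite colouring allows no
monochromatic solution of $x_1+x_2=3y$. On the other hand, if $y$ may have a
colour of its own, then $x_1=x_2=3$, $y=2$ will always do. Davenport, Hindman,
Leader and Strauss \cite{DHLS} studied this relaxation in general.

\begin{definition}
Let $k\geq 2$ and let $A_1,\ldots,A_k$ be finite rational matrices, each with
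$u$ rows. The tuple $(A_1,\ldots,A_k)$ is {\it multiply KPR\/} if, under every
finite colouring of $\N$, there are monochromatic vectors
$\vec x_1,\ldots,\vec x_k$, possibly of different colours, with
$A_1\vec x_1+\cdots+A_k\vec x_k=\vec 0$.
\end{definition}

Their motivation was a question about images of matrices.

\begin{definition}
A finite rational matrix $A$ is {\it doubly image partition regular\/} (doubly
IPR) if, under every finite colouring of $\N$, there is a vector $\vec x$ such
that each of $\vec x$ and $A\vec x$ is monochromatic.
\end{definition}

The main theorem of \cite{DHLS} says that $(A_1,\ldots,A_k)$ is multiply KPR
exactly when $(A_1\ \ c_2A_2\ \ \cdots\ \ c_kA_k)$ is KPR for some positive
rationals $c_2,\ldots,c_k$. The difficulty is to find multipliers that are all
positive and that serve for every cell of the partition at once. The argument
in \cite{DHLS}, which builds on work of Hindman and Leader \cite{HL}, uses
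colourings by leading digits to get approximate linear relations. It assembles
these in a product space and passes to a limit, using the facts that a finitely
generated cone is closed and that a rational point of a rational cone is a
non-negative rational combination of the generators. The resulting multipliers
may vanish, so the process is carried out $k$ times and the outcomes are added.

That is the only proof of the theorem in this form that we know of. A related
variant of Rado's Theorem is due to Zhou \cite{Z}, who characterises
`semi-regular' $k$-partite linear systems by a `$k$-columns condition'. We have
not made a detailed comparison with the arguments of \cite{Z}.

In Section 2 we prove the theorem by two applications of the pigeonhole
principle and a subtraction. The only result we quote is the implication from
the columns condition to KPR in Rado's Theorem, which \cite{DHLS} also uses.
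From \cite{HL} and \cite{DHLS} we keep the ideas of colouring by leading digits,
of grouping the variables by the lengths of their expansions, and of fixing
this grouping for infinitely many bases. Subtracting two approximate solutions
with equal errors is a classical device, familiar from Dirichlet's
approximation theorem and Siegel's lemma. Our contribution is to arrange the
colouring so that this device can replace the whole argument with cones.
Section 3 contains some consequences, and an example showing that Rado's
colourings by final digits could not be used instead.

We end the introduction with some notation. Given $A_1,\ldots,A_k$, let
$\vec a_1,\ldots,\vec a_v$ be the columns of $M=(A_1\ \ \cdots\ \ A_k)$, and let
$t(j)\in\{1,\ldots,k\}$ be the index of the block containing the $j$th column.
Call $\vec x\in\N^v$ {\it block monochromatic\/} if $x_i$ and $x_j$ have the
same colour whenever $t(i)=t(j)$. So $(A_1,\ldots,A_k)$ is multiply KPR exactly
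when $M\vec x=\vec 0$ has a block monochromatic solution under every finite
colouring.

\section{Proving the characterisation of multiply kernel partition regular
matrices}

The simpler implication comes first. Its proof is that of
\cite[Lemma 2.1]{DHLS}, with the denominators cleared at the outset.

\begin{lemma}\label{easy}
If $(c_1A_1\ \ \cdots\ \ c_kA_k)$ is KPR for some positive rationals
$c_1,\ldots,c_k$, then $(A_1,\ldots,A_k)$ is multiply KPR.
\end{lemma}

\begin{proof}
Multiplying by a common denominator, we may assume that each $c_t\in\N$. Given
a finite colouring $\varphi$, colour $n$ by
$\big(\varphi(c_1n),\ldots,\varphi(c_kn)\big)$, and take $\vec y$, monochromatic
for this new colouring, with $\sum_j y_jc_{t(j)}\vec a_j=\vec 0$. Put
$x_j=c_{t(j)}y_j$. Then $M\vec x=\vec 0$ and $\vec x$ is block monochromatic
for $\varphi$.
\end{proof}

Here is the plan for the converse, when $M$ has integer entries.
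\begin{itemize}
\item[(1)] Find a solution whose leading digits, in a suitable base, are large
and are constant on each block.
\item[(2)] Delete all digits to the right of a given position. What remains is
a solution up to an integer error, bounded independently of the base. Hence the
leading digits, used as multipliers, give the columns condition up to bounded
integer errors.
\item[(3)] Take two bases, one much larger than the other, that give the same
partition and the same errors, and subtract.
\end{itemize}

The next lemma is step (1). The {\it leading digit\/} of $n\in\N$ in base $q$ is
$\lfloor n/q^e\rfloor$, where $e$ is the integer with $q^e\leq n<q^{e+1}$.

\begin{lemma}\label{digits}
Let $(A_1,\ldots,A_k)$ be multiply KPR, let $p\geq2$ be an integer, and let
$q=p^{k+1}$. There are $\vec x\in\N^v$ with $M\vec x=\vec 0$ and
$d_1,\ldots,d_k\in\{p,\ldots,q-1\}$ such that each $x_j$ has leading digit
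$d_{t(j)}$ in base $q$.
\end{lemma}

\begin{proof}
Write $\ell(n)$ for the leading digit of $n$ in base $q$, and colour $n$ by
\[
 \gamma_p(n)=\big(\ell(n),\ell(pn),\ldots,\ell(p^kn)\big).
\]
Exactly one of these $k+1$ coordinates is less than $p$. Indeed, if
$p^g\leq n<p^{g+1}$, then $\ell(p^sn)<p$ if and only if $k+1$ divides $g+s$.

Take a block monochromatic $\vec y$ with $M\vec y=\vec 0$. Its entries have at
most $k$ colours, so there is $s\in\{0,\ldots,k\}$ with $\ell(p^sy_j)\geq p$ for
all $j$. Since $\ell(p^sy_j)$ depends only on $t(j)$, we may take
$\vec x=p^s\vec y$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{DHLS}}]\label{main}
Let $k\geq2$ and let $A_1,\ldots,A_k$ be finite rational matrices, each with $u$
rows. The following are equivalent.
\begin{itemize}
\item[(a)] $(A_1,\ldots,A_k)$ is multiply KPR.
\item[(b)] $(A_1\ \ c_2A_2\ \ \cdots\ \ c_kA_k)$ is KPR for some positive
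rationals $c_2,\ldots,c_k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{easy}, (b) implies (a). Assume (a). Multiplying $M$ by a positive
integer, we may suppose that its entries are integers.

For each integer $p\geq 2$, take $q$, $\vec x$ and $d_1,\ldots,d_k$ from Lemma
\ref{digits}. Let $e_1>\cdots>e_m$ be the distinct values of
$\lfloor\log_qx_j\rfloor$, and for $i\in\{1,\ldots,m\}$ put
\[
 J_i=\{j:\lfloor\log_qx_j\rfloor=e_i\},\qquad
 \vec r_i=\sum_{j=1}^v\Big\lfloor\frac{x_j}{q^{e_i}}\Big\rfloor\,\vec a_j .
\]
The coefficient $\lfloor x_j/q^{e_i}\rfloor$ is $d_{t(j)}$ for $j\in J_i$, and
is $0$ for $j\in J_{i+1}\cup\cdots\cup J_m$. So, writing $V_i$ for the rational
span of $\{\vec a_j:j\in J_1\cup\cdots\cup J_{i-1}\}$, we have
\begin{equation}\label{key}
 \sum_{j\in J_i}d_{t(j)}\vec a_j\in\vec r_i+V_i .
\end{equation}

Since $\sum_j(x_j/q^{e_i})\vec a_j=\vec 0$, and rounding down changes each
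coefficient by less than $1$, the integer vector $\vec r_i$ has norm at most
$\sum_j\|\vec a_j\|$. Hence the list
$(J_1,\ldots,J_m;\vec r_1,\ldots,\vec r_m)$ takes only finitely many values as
$p$ varies. One value occurs infinitely often, so we can choose $p$ and
$p'\geq p^{k+1}$ with the same list, and thus the same spaces $V_i$. Let $d_t$
and $d'_t$ be their respective digits. Then $d_t<p^{k+1}\leq p'\leq d'_t$, so
$b_t=d'_t-d_t$ is a positive integer for every $t$. Subtracting \eqref{key} for
$p$ from \eqref{key} for $p'$ gives
\[
 \sum_{j\in J_i}b_{t(j)}\vec a_j\in V_i\qquad(1\leq i\leq m).
\]
Multiplying vectors by nonzero scalars does not change their span, so this is
the columns condition for $(b_1A_1\ \ \cdots\ \ b_kA_k)$. That matrix is KPR by
Theorem \ref{rado}, and (b) holds with $c_t=b_t/b_1$.
\end{proof}

The proof also recovers the observation in \cite{DHLS} that the linear
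combinations in the columns condition need no positive coefficients. Choose
$p'$ to exceed, in addition, every entry of the solution belonging to $p$. For
$j\in J_1\cup\cdots\cup J_{i-1}$, the coefficient of $\vec a_j$ in the sum
defining $\vec r_i$ is then larger for $p'$ than for $p$. Equating the two sums
expresses $\sum_{j\in J_i}b_{t(j)}\vec a_j$ as a combination of the earlier
columns with negative coefficients.

The shift by $p^s$ in Lemma \ref{digits} also deals with a point that is passed
over in the arXiv version of \cite{DHLS}. The error estimate there assumes that
any two different lengths of base $p$ expansions in a solution differ by at
least two, whereas the colouring guarantees this only within a block. For
instance, with $A_1=(2)$ and $A_2=(-1)$, the solution $(p^2-1,\,2p^2-2)$ is block
monochromatic for every colouring, and its entries have lengths two and three.

\section{Some consequences}

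The answer given in \cite{DHLS} to the question about images follows just as it
does there.

\begin{corollary}[{\cite[Corollary 3.1]{DHLS}}]
Let $A$ be a finite rational matrix with $u$ rows, and let $I_u$ be the
$u\times u$ identity matrix. Then $A$ is doubly IPR exactly when
$(A\ \ {-cI_u})$ is KPR for some positive rational $c$.
\end{corollary}

\begin{proof}
The equation $A\vec x=\vec y$ may be written $A\vec x-I_u\vec y=\vec 0$. Apply
Theorem \ref{main} to the pair $(A,-I_u)$.
\end{proof}

The proof of Theorem \ref{main} shows that it is enough to test the colourings
$\gamma_p$ of Lemma \ref{digits}.

\begin{corollary}\label{test}
If $M\vec x=\vec 0$ has a block monochromatic solution under $\gamma_p$ for
infinitely many $p$, then $(A_1,\ldots,A_k)$ is multiply KPR.
\end{corollary}

\begin{proof}
The conclusion of Lemma \ref{digits} holds for these $p$, and any infinite set
of such $p$ suffices for the derivation of (b) in Theorem \ref{main}. Now use
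Lemma \ref{easy}.
\end{proof}

In the usual proof of Rado's Theorem, the corresponding role is played by the
colourings by last nonzero digit. These cannot replace $\gamma_p$ in Corollary
\ref{test}, because they do not detect the signs of the multipliers.

\begin{theorem}
There is a pair $(A_1,A_2)$ that is not multiply KPR although, for every
$p\geq 2$, the equation $M\vec x=\vec 0$ has a block monochromatic solution when
$\N$ is coloured by last nonzero digit in base $p$.
\end{theorem}

\begin{proof}
Let
\[
 A_1=\begin{pmatrix}2&-1&0\\3&0&-2\end{pmatrix},\qquad
 A_2=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Then $(1,\,2p+1,\,p+1,\,2p-1)$ is a solution. Its first three entries end in the
digit $1$, so it is block monochromatic.

The sums of the nonempty sets of columns of $A_1$, written as rows, are
\[
 (2,3),\quad(-1,0),\quad(0,-2),\quad(1,3),\quad(2,1),\quad(-1,-2),\quad(1,1).
\]
None is $(0,0)$, and none is $(-c,-c)$ with $c>0$. So for $c>0$ no nonempty set
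of columns of $(A_1\ \ cA_2)$ sums to $\vec 0$. By Theorems \ref{rado} and
\ref{main}, the pair is not multiply KPR.
\end{proof}

\end{document}
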